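\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\HL}{\mathcal M}
\newcommand{\Mp}{\mathbf M_p}
\newcommand{\W}{\mathbf W_{1,p}}
\newcommand{\Mb}{\mathfrak M^b}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\it Step #1.}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{\bf The Baras--Pierre theorem for quasilinear systems\\ with absorption and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
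\maketitle
\tableofcontents
\bigskip

\noindent{\small {\bf Abstract} We consider the system $-\dv A(x,Du)+g(x,u)=\mu$, where $u$ and the measure $\mu$ take values in $\R^m$ and the operator is of $p$-Laplace type with measurable coefficients. Let $g$ be an absorption of order $|u|^q$, $q>p-1$, not necessarily monotone. We prove that a solution exists if and only if $|\mu|$ vanishes on the null sets of the Bessel capacity $C_{p,q/(q+1-p)}$, and that a compact set is removable if and only if it is such a null set. For the $p$-Laplace system with a monotone absorption of arbitrary growth we prove a pointwise estimate by the Wolff potential of $|\mu|$ alone. A covering argument replaces the comparison principle, which these systems lack.}

\section{Introduction}

Let $\Om\subset\R^N$ be a bounded open set, $1<p<N$ and $m\ge1$. Given a bounded measure $\mu$ in $\Om$ with values in $\R^m$, we look for $u:\Om\to\R^m$ such that
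\begin{equation}\label{P}
\begin{aligned}
-\dv A(x,Du)+g(x,u)&=\mu&&\text{in }\Om,\\
u&=0&&\text{on }\partial\Om .
\end{aligned}
\end{equation}
The model is
\begin{equation}\label{model}
-\Delta_pu+|u|^{q-1}u=\mu,\qquad \Delta_pu=\dv(|Du|^{p-2}Du),\quad q>p-1.
\end{equation}
Solutions are understood as limits of approximations (Definition \ref{def}), and $\mu$ is {\it good} when there is one. We put $\tau=q/(q+1-p)$. If $G_p$ is the Bessel kernel of order $p$, the relevant capacity is
$$C_{p,\tau}(E)=\inf\{\|f\|_{L^\tau(\R^N)}^\tau:\ f\ge0,\ G_p*f\ge1\text{ on }E\}.$$

For a single equation with $p=2$, Baras and Pierre \cite{BP} proved that $\mu$ is good for \eqref{model} exactly when it does not charge the null sets of this capacity, and that the compact null sets are the removable ones. For $p\ne2$, Bidaut-V\'eron \cite{Bi} obtained necessary conditions in terms of $C_{p,\tau+\ep}$, $\ep>0$, and Phuc and Verbitsky \cite{PV} showed that $C_{p,\tau}$ governs the equation with a source term. Bidaut-V\'eron, Nguyen and V\'eron \cite{BNV} then proved that absolute continuity with respect to $C_{p,\tau}$ is sufficient for \eqref{model}. Their proof uses the order of $\R$ twice. The solution is trapped between solutions without absorption, to which the estimate of Kilpel\"ainen and Mal\'y \cite{KiMa} applies, and general data are reached through monotone sequences of solutions.

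Neither step is available when $m\ge2$. For the Laplacian, Kato's inequality makes $|u|$ a subsolution of the scalar equation, but this is lost when $p\neq2$. The recent uniqueness and stability theory of \cite{DKM} is also scalar. For systems without absorption, solutions were constructed by Dolzmann, Hungerb\"uhler and M\"uller \cite{DHM}, and Kuusi and Mingione \cite{KM2} proved Wolff potential estimates for the $p$-Laplace system with $p>2-\frac1N$. Applied to \eqref{model}, their estimate has the potential of the unknown $|u|^q$ on its right-hand side.

We show that the whole theorem of Baras and Pierre nevertheless holds for systems. We assume that $A:\Om\times\R^{m\times N}\to\R^{m\times N}$ and $g:\Om\times\R^m\to\R^m$ are Carath\'eodory maps and that, for some $\Lambda\ge1$, a.e.\ $x$, all matrices $F\ne F'$ and all $z\in\R^m$,
\begin{gather}
A(x,F):F\ge|F|^p,\quad |A(x,F)|\le\Lambda|F|^{p-1},\quad (A(x,F)-A(x,F')):(F-F')>0,\label{A1}\\
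(A(x,F)^Tz)\cdot(F^Tz)\ge0,\label{A2}\\
|g(x,z)|\,|z|\le\Lambda\, g(x,z)\cdot z.\label{G}
\end{gather}
The sign condition \eqref{A2} is of the type introduced by Meier \cite{Me}. It is automatic if $m=1$. It holds for the $p$-Laplace system, and more generally for $A=(FB:F)^{\frac{p-2}2}FB$ with $B(x)$ a measurable, symmetric, positive matrix. It cannot be omitted, see the remark which ends the paper. Examples for \eqref{G} are $|z|^{q-1}z$ and the competitive coupling $g_i=z_i\sum_jb_{ij}z_j^2$ with $b_{ij}\ge0$, $b_{ii}>0$, which need not be monotone. Throughout, $\{\rho_j\}$ is a fixed standard sequence of mollifiers, with $\rho_j$ supported in $B_{1/j}$.

\begin{theorem}\label{power}
Assume \eqref{A1}--\eqref{G}, $q>p-1$ and $\Lambda^{-1}|z|^q\le|g(x,z)|\le\Lambda|z|^q$.\smallskip

\noindent 1- A bounded vector measure $\mu$ is good if and only if $|\mu|(E)=0$ for every Borel set $E\subset\Om$ with $C_{p,\tau}(E)=0$.\smallskip

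\noindent 2- Let $\mu$ be any bounded vector measure and $\mu^*$ its absolutely continuous part with respect to $C_{p,\tau}$. Any sequence of solutions $u_j\in W^{1,p}_0(\Om;\R^m)$ with data $\rho_j*\mu$ has a subsequence which converges a.e.\ to a solution with datum $\mu^*$.\smallskip

\noindent 3- A compact set $K\subset\Om$ satisfies $C_{p,\tau}(K)=0$ if and only if every weak solution $u\in W^{1,p}_{loc}\cap L^q_{loc}$ of $-\dv A(x,Du)+g(x,u)=0$ in $\Om\setminus K$ extends to a weak solution of class $W^{1,p}_{loc}\cap L^\infty_{loc}$ in $\Om$.
\end{theorem}

Thus the answer depends neither on the coefficients, nor on the coupling, nor on the number of components. For $m=1$ the necessary condition applies to renormalized solutions, so the condition of \cite{BNV} for \eqref{model} is optimal. Theorem \ref{general} gives the corresponding characterization when $|g(x,z)|$ is comparable to $|x|^{-\beta}\gamma(|z|)$, with $\gamma$ of polynomial type.

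For the $p$-Laplace system itself we can treat absorptions of any growth. The truncated Wolff potential of a positive measure $\nu$ is
$$\W^R[\nu](x)=\int_0^R\Big(\frac{\nu(B_r(x))}{r^{N-p}}\Big)^{\frac1{p-1}}\frac{dr}r .$$

\begin{theorem}\label{wolff}
Let $A(x,F)=|F|^{p-2}F$. Let $g=g(z)$ be continuous, satisfy \eqref{G} and be monotone, that is $(g(z)-g(z'))\cdot(z-z')\ge0$. Set $\bar g(t)=\max_{|z|\le t}|g(z)|$. There exist $s=s(N,p)\in(p-1,p)$ and $c_0=c_0(N,m,p,\Lambda)$ with the following properties.\smallskip

\noindent 1- Suppose that $|\mu|$ is the limit of a nondecreasing sequence of positive measures $\nu_n$ such that $\bar g(c_0\W^{2\diam\Om}[\nu_n])\in L^1_{loc}(\Om)$. Then \eqref{P} has a solution such that, for a.e.\ $x\in\Om$ and all $R<\dist(x,\partial\Om)$,
\begin{equation}\label{West}
|u(x)|\le c_0\W^{2R}[|\mu|](x)+c_0\Big(\frac1{|B_R|}\int_{B_R(x)}|u|^s\Big)^{1/s}.
\end{equation}

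\noindent 2- If $\bar g(t)\le\Lambda e^{\Lambda t^\alpha}$ with $\alpha\ge1$, there is $M=M(N,m,p,\Lambda,\alpha)>0$ such that this conclusion holds whenever $|\mu|\le f+\nu$, where $0\le f\in L^1(\Om)$ and $\nu$ is a positive measure in $\Om$ with
\begin{equation}\label{morrey}
\nu(B_r(x))\le Mr^{N-p}\big(\ln(2+1/r)\big)^{-\frac{(p-1)(\alpha-1)}\alpha}\qquad\forall x\in\R^N,\ r>0.
\end{equation}
\end{theorem}

This carries \cite[Theorems 1.2 and 4.1]{BNV} over to systems with an autonomous absorption. Estimate \eqref{West} is an interior one, the conditions of Theorem \ref{wolff} are only claimed to be sufficient, and uniqueness is not asserted in either theorem.

Both existence proofs rest on one idea. Split $|\mu|=\nu+\omega$, where $\nu$ is regular and $\omega$ has small mass, and compare $\omega$ with the unknown measure $\sigma=|g(x,u)|\,dx$. The centres of the balls on which $\omega$ exceeds a small multiple of $\sigma$ form a set of $\sigma$-measure at most $c\,\omega(\Om)$. At all other points $\omega$ can be absorbed in the local estimates, and $u$ is controlled as if the datum were $\nu$. This control is a good-$\lambda$ inequality for general operators (Proposition \ref{goodl}) and a pointwise bound for the $p$-Laplace system (Proposition \ref{point}).

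\section{Maximal functions and capacities}

\subsection{Maximal operators and potentials}

We write $\Mb(\Om)$ for the bounded measures and $\Mb_+(\Om)$ for the positive ones. Functions and measures in $\Om$ are extended by zero, and integrable functions are identified with measures. The letter $c$ denotes constants which depend only on the structural parameters. We fix $a>1$ so close to $1$ that
\begin{equation}\label{as}
s:=a(p-1)<\min\{p,\,(p-a)\chi\},\qquad \chi=\frac N{N-p}.
\end{equation}
In particular $a<p$. For a map $u$ and a positive measure $\nu$ we set
$$\av u_{x,r}=\Big(\frac1{|B_r|}\int_{B_r(x)}|u|^s\Big)^{1/s},\qquad [\nu]_{x,r}=\frac{\nu(B_r(x))}{r^{N-p}},\qquad \Mp[\nu](x)=\sup_{r>0}\,[\nu]_{x,r}.$$
The quantity $[\rho_j*\nu]_{x,r}$ is at most $c[\nu]_{x,2r}$ if $r\ge1/j$, and at most $c(jr)^p[\nu]_{x,2/j}$ otherwise. Hence
\begin{equation}\label{moll}
\Mp[\rho_j*\nu]\le c\,\Mp[\nu],\qquad \W^R[\rho_j*\nu]\le c\,\W^{2R}[\nu]\quad\text{if }j\ge2/R.
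\end{equation}

Let $\HL$ be the uncentred Hardy--Littlewood maximal operator, $0\le\beta<N$ and $|E|_\beta=\int_E|x|^{-\beta}dx$. We use three classical properties of the $A_1$ weight $|x|^{-\beta}$, see \cite{Gr}. For every ball $B$ and $E\subset B$,
\begin{equation}\label{weight}
|5B|_\beta\le c|B|_\beta,\qquad |E|_\beta\le c\Big(\frac{|E|}{|B|}\Big)^{1-\frac\beta N}|B|_\beta,\qquad |\{\HL f>t\}|_\beta\le\frac ct\int\frac{|f|}{|x|^{\beta}}.
\end{equation}
Let $\gamma$ be a function, positive on $(0,\infty)$ with $\gamma(0)=0$, such that for some $q_1\ge q_0>p-1$
\begin{equation}\label{gamma}
t^{-q_0}\gamma(t)\text{ is nondecreasing},\qquad t^{-q_1}\gamma(t)\text{ is nonincreasing}.
\end{equation}
Whenever $\gamma$ is involved (in Theorem \ref{power}, $\gamma(t)=t^q$) we also require $s<q_0$. Then
\begin{equation}\label{modular}
\int\gamma\big((\HL|u|^s)^{1/s}\big)|x|^{-\beta}\le c\int\gamma(|u|)|x|^{-\beta}.
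\end{equation}
Indeed, \eqref{weight} gives $|\{\HL|u|^s>t^s\}|_\beta\le ct^{-s}\int_{\{2|u|^s>t^s\}}|u|^s|x|^{-\beta}$, and it suffices to integrate against $\gamma(t)\,dt/t$.

\subsection{Approximation of measures}

\begin{definition}
A measure $\nu\in\Mb_+(\Om)$ is admissible if $|x|^{-\beta}\gamma\big((\Mp[\nu])^{\frac1{p-1}}\big)\in L^1_{loc}(\R^N)$. It is diffuse if it is the limit of a nondecreasing sequence of admissible measures.
\end{definition}

Both classes are stable under sums, positive multiples and passage to smaller measures. Bounded nonnegative functions are admissible, hence integrable ones are diffuse.

\begin{lemma}\label{split}
For every bounded vector measure $\mu$ there is a Borel set $Z\subset\Om$, unique up to a $|\mu|$-null set, such that $\one_{\Om\setminus Z}|\mu|$ is diffuse and $\one_Z|\mu|$ dominates no nonzero admissible measure. We set $\mu^*=\one_{\Om\setminus Z}\,\mu$.
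\end{lemma}

\begin{proof}
The Borel sets $E$ for which $\one_E|\mu|$ is admissible are stable under finite unions. Choose an increasing sequence $\{E_n\}$ of such sets along which $|\mu|(E)$ tends to its supremum, and put $Z=\Om\setminus\bigcup E_n$. If $f\one_Z|\mu|$ were admissible and nonzero, some set $Z\cap\{f>\ep\}$ of positive measure could be added to all the $E_n$, which is impossible. If $Z'$ is a second such set, $\one_{Z\setminus Z'}|\mu|$ is diffuse, hence zero, and symmetrically.
\end{proof}

Let $\beta=0$ and $\gamma(t)=t^q$. By the theorem of Muckenhoupt and Wheeden \cite{MW}, \cite[\S3.6]{AH}, $\nu$ is admissible if and only if $G_p*\nu\in L^{q/(p-1)}=L^{\tau'}$. Such measures vanish on the null sets of $C_{p,\tau}$. Conversely, a positive measure which vanishes on these sets is a nondecreasing limit of such measures \cite{FP}, \cite[Theorem 2.5]{BNV}. Therefore, in this case,
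\begin{equation}\label{equiv}
\nu\text{ is diffuse}\iff\nu\text{ vanishes on the null sets of }C_{p,\tau},
\end{equation}
and $\mu^*$ has the same meaning as in Theorem \ref{power}.

\subsection{Sets of zero capacity}

A compact set of positive capacity $C_{p,\tau}$ carries a nonzero positive measure with $G_p*\nu\in L^{\tau'}$. A compact set $K$ of zero capacity satisfies $\mathcal H^{N-1}(K)=0$, because $p\tau>1$. See \cite[\S2.5 and \S5.1]{AH}. Below, $Q$ runs over the half-open dyadic cubes of side $r_Q\le1$.

\begin{lemma}\label{cubes}
If $C_{p,\tau}(K)=0$, there are numbers $c_Q\ge0$ such that $H:=\sum_Qc_Q\one_Q\in L^\tau(\R^N)$ and $\sum_{Q\ni x}r_Q^pc_Q=\infty$ for every $x\in K$.
\end{lemma}

\begin{proof}
Summing competitors of norm at most $2^{-n}$ we find $0\le f\in L^\tau$ with $G_p*f=\infty$ on $K$. Let $f_Q$ be the mean of $f$ over $3Q$. Since $G_p(y)\le c|y|^{p-N}$ and $G_p$ decays exponentially, $\sum_{Q\ni x}r_Q^pf_Q=\infty$ on $K$. Put $F_Q=\max_{Q'\supset Q}f_{Q'}$ and $c_Q=F_Q-F_{\hat Q}$, where $\hat Q$ is the parent of $Q$ and $F_{\hat Q}=0$ if $r_Q=1$. Then $H\le c\HL f$ by telescoping, and
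$\sum_{Q\ni x}r_Q^pc_Q=(1-2^{-p})\sum_{Q\ni x}r_Q^pF_Q=\infty$ on $K$.
\end{proof}

\section{Approximable solutions}

\subsection{Definition and energy inequality}

For $z\in\R^m$ let $T_k(z)=\min\{1,k/|z|\}z$. If $T_k(u)\in W^{1,p}_{loc}$ for all $k>0$, the gradient $Du$ is defined a.e.\ by $Du=DT_k(u)$ on $\{|u|\le k\}$. We omit $\R^m$ from the notation of function spaces.

\begin{definition}\label{def}
A measurable map $u:\Om\to\R^m$ is an (approximable) solution of \eqref{P} if

\noindent (i) $T_k(u)\in W^{1,p}_0(\Om)$ for all $k$, $|Du|^{p-1}$ and $g(\cdot,u)$ are integrable, and the system holds in $\mathcal D'(\Om)$;

\noindent (ii) $u$ is the a.e.\ limit of maps $u_j\in W^{1,p}_0(\Om)$ such that $\dv A(x,Du_j)$ is bounded in $\Mb(\Om)$.
\end{definition}

This class is deliberately wide, which strengthens the necessary conditions. For $m=1$ it contains the renormalized solutions of \cite{DMOP}, with $u_j=T_j(u)$. The solutions that we construct are limits of solutions with mollified data.

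By \eqref{A1}, \eqref{A2} and diagonalization, if $S$ is a symmetric $m\times m$ matrix and $t\ge0$,
\begin{equation}\label{sign}
S\ge tI\ \Longrightarrow\ A(x,F):SF\ge t|F|^p.
\end{equation}
If $b(x,z)$ is a bounded Carath\'eodory map, $O\subset\Om$ is open and $\phi\in W^{1,p}(O)$, the Leray--Lions theorem \cite{LL} provides a solution $v\in\phi+W^{1,p}_0(O)$ of $-\dv A(x,Dv)+b(x,v)=0$. We also need the following variant.

\begin{lemma}\label{dirichlet}
Assume only that $b$ is bounded for $|z|\le k$, that $b(x,z)\cdot z\ge0$ for $|z|=k$, and that $|\phi|\le k$. Then this problem has a solution with $|v|\le k$.
\end{lemma}

\begin{proof}
Solve with $b(x,T_k(v))$ and test with $v-T_k(v)\in W^{1,p}_0(O)$. By \eqref{sign} we get $\int(1-k/|v|)^+|Dv|^p\le0$. Hence $(|v|-k)^+=0$.
\end{proof}

For $k\ge0$ and $\ell>0$ let
$$h_{k,\ell}(t)=1-\Big(1+\frac{(t-k)^+}\ell\Big)^{1-a}.$$
For $h=h_{k,\ell}$ we put $h_*(t)=\min\{h'(t),h(t)/t\}$ if $t>k$, and $h_*(t)=0$ otherwise. If $k=0$, then $h_*=h'$ on $(0,\infty)$ by concavity.

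Let $O\subset\R^N$ be open, and let $u$ satisfy $T_k(u)\in W^{1,p}_{loc}(O)$ for all $k$ and $|u|^s+|Du|^{p-1}\in L^1_{loc}(O)$. Let $0\le\sigma\in L^1_{loc}(O)$ vanish on $\{u=0\}$, let $\lambda$ be a positive Radon measure, and let $\kappa\ge0$. We say that {\it $u$ satisfies $\mathcal E(\sigma,\lambda,\kappa)$ in $O$} if
\begin{equation}\label{E}
\int\eta\big(h_*(|u|)|Du|^p+h(|u|)\sigma\big)\le\Lambda^2\int h(|u|)\big(|Du|^{p-1}|\nabla\eta|+\kappa\eta\big)+\Lambda^2\int\eta\,d\lambda
\end{equation}
for all $h=h_{k,\ell}$ and all Lipschitz $\eta\ge0$ with compact support in $O$. Taking $h_{0,\ell}$ and letting $\ell\to0$ we get, if $\kappa=0$,
\begin{equation}\label{kato}
\int\eta\sigma\le\Lambda^2\int|Du|^{p-1}|\nabla\eta|+\Lambda^2\int\eta\,d\lambda.
\end{equation}

\begin{lemma}\label{energy}
Let $O\subset\Om$ and let $u\in W^{1,p}_{loc}(O)$ satisfy $-\dv A(x,Du)+b=f+f_0$ in $\mathcal D'(O)$. Assume that $b\in L^1_{loc}$ with $\Lambda\, b\cdot u\ge\sigma|u|$, that $f$ is a measure with $|f|\le\lambda$, and that $|f_0|\le\kappa$. Then $u$ satisfies $\mathcal E(\sigma,\lambda,\kappa)$ in $O$. If $O=\Om$, $u\in W_0^{1,p}(\Om)$, $b\in L^1(\Om)$ and $\lambda$ is bounded, it satisfies $\mathcal E(\sigma,\lambda,\kappa)$ in $\R^N$.
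\end{lemma}

\begin{proof}
The map $\Phi(z)=h(|z|)z/|z|$ is Lipschitz, bounded by $1$, and vanishes for $|z|\le k$. For $|z|>k$ its differential is symmetric and at least $h_*(|z|)I$. Approximate $u$, in $W^{1,p}_{loc}$ and a.e., by smooth maps $u_n$; in the second case take $u_n\in C^\infty_c(\Om)$ converging in $W^{1,p}$. The test functions $\eta\Phi(u_n)$ converge to $\eta\Phi(u)$ weakly in $W^{1,p}$ and boundedly a.e., and $|\int\eta\Phi(u_n)\cdot df|\le\int\eta\,d\lambda$. The limit inequality and \eqref{sign} give \eqref{E}.
\end{proof}

Condition \eqref{G} implies $g(x,0)=0$. So the lemma applies with $\sigma=|b|$ to $b=g(\cdot,u)$ and to $b=T_n(g(\cdot,u))$.

\subsection{Local estimates and stability}

We shall use Young's inequality in the following form, for $X,Y,t\ge0$ and $\ell,\ep>0$:
\begin{equation}\label{young}
X^{p-1}Y\le\frac{\ep X^p}{\ell(1+t/\ell)^a}+c_\ep\,\ell^{p-1}(1+t/\ell)^sY^p.
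\end{equation}
Property $\mathcal E$ is preserved by $u\mapsto\ell^{-1}u(x+r\,\cdot)$. This change multiplies $\kappa$ by $r^p\ell^{1-p}$, and the quantities $[\lambda]$, $[\sigma]$ on corresponding balls by $\ell^{1-p}$.

\begin{lemma}\label{cacc}
If $u$ satisfies $\mathcal E(\sigma,\lambda,0)$ near $\overline B_{2r}(x)$, then for every $\ep>0$
\begin{align}
r^{p-1-N}\int_{B_r(x)}|Du|^{p-1}&\le\ep[\lambda]_{x,2r}+c_\ep\av u_{x,2r}^{p-1},\label{flux}\\
[\sigma]_{x,r}&\le c[\lambda]_{x,2r}+c\av u_{x,2r}^{p-1}.\label{mass}
\end{align}
\end{lemma}

\begin{proof}
Scaling with any $\ell>\av u_{x,2r}$, we may assume $x=0$, $r=1$ and $\av u_{0,2}\le1$. Let $\zeta$ be a cut-off function between $B_1$ and $B_2$, and set
$$X=\int\zeta^p|Du|^p(1+|u|)^{-a},\qquad Y=\int|Du|^{p-1}|\nabla\zeta^p|.$$
Inequality \eqref{E} with $h_{0,1}$ gives $X\le c(Y+\lambda(B_2))<\infty$, and \eqref{young} gives $Y\le\ep X+c_\ep$. Thus $X+Y\le c(1+\lambda(B_2))$. Now \eqref{flux} follows from \eqref{young}, and \eqref{mass} from \eqref{kato}.
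\end{proof}

The next lemma is De Giorgi's iteration, stopped when the measure becomes dominant.

\begin{lemma}\label{tail}
There is a structural constant $L\ge2$ with the following property. Let $u$ satisfy $\mathcal E(\sigma,\lambda,\kappa)$ near $\overline B_{2r}(x)$, and let $\ell>0$, $\delta\ge0$ be such that $\av u_{x,2r}\le\ell$, $\kappa r^p\le\ell^{p-1}$ and $[\lambda]_{x,2r}\le\delta\ell^{p-1}$. Then
$$\int_{B_r(x)\cap\{|u|>L\ell\}}|u|^s\le c\delta\ell^sr^N,\qquad \int_{B_{r/2}(x)\cap\{2L\ell<|u|<3L\ell\}}|Du|^p\le c\delta\ell^pr^{N-p}.$$
In particular $|u|\le L\ell$ a.e.\ in $B_r(x)$ if $\lambda(B_{2r}(x))=0$.
\end{lemma}

\begin{proof}
We may assume $x=0$ and $r=\ell=1$. Put $\delta'=\lambda(B_2)\le c\delta$ and
$$y(k,\varrho)=\int_{B_\varrho\cap\{|u|>k\}}(|u|/k)^s,\qquad k\ge1,\ \varrho\le2.$$
Take $h=h_{k,k}$, so that $h(t)=1-(t/k)^{1-a}$ for $t>k$. For $0<d\le1$ we have
$$h^ph_*^{1-p}\le ck^{p-1}(t/k)^s\ \text{ if }t>k,\qquad h_*\ge c^{-1}d\,k^{-1}(t/k)^{-a}\ \text{ if }t\ge(1+d)k.$$
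Let $0\le\zeta\le1$ be Lipschitz and vanish outside $B_\varrho$. We use \eqref{E} with $\eta=\zeta^p$ and the bound $h|Du|^{p-1}|\nabla\zeta^p|\le\ep\zeta^ph_*|Du|^p+c_\ep h^ph_*^{1-p}|\nabla\zeta|^p$ on $\{|u|>k\}$. After division by $k^{p-1}\ge1$,
\begin{equation}\label{dg}
d\int_{\{|u|>(1+d)k\}}\zeta^p\Big(\frac{|u|}k\Big)^{-a}\frac{|Du|^p}{k^p}\le c\,(1+\|\nabla\zeta\|_\infty^p)\,y(k,\varrho)+c\delta'.
\end{equation}
Let $v=\big((|u|/k)^{1-a/p}-(1+d)^{1-a/p}\big)^+$. The integral in \eqref{dg} controls $\int\zeta^p|\nabla v|^p$, and $v^p\le(|u|/k)^s\one_{\{|u|>k\}}$. By \eqref{as}, $v^{p\chi}\ge c^{-1}d^{p\chi}(|u|/k)^s$ where $|u|>(1+2d)k$.

Now set $k_i=L(1-2^{-i-1})$, $\varrho_i=1+2^{-i}$ and $y_i=y(k_i,\varrho_i)$. Take $k=k_i$, $1+2d=k_{i+1}/k_i$ and a cut-off function $\zeta$ between $B_{\varrho_{i+1}}$ and $B_{\varrho_i}$. Sobolev's inequality for $\zeta v$ yields
$$y_{i+1}\le c^{\,i+1}(y_i+\delta')^\chi,\qquad y_0\le cL^{-s},$$
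with $c$ independent of $L$. If $y_i>\delta'$ for all $i$, then $y_{i+1}\le2^\chi c^{\,i+1}y_i^\chi$, and so $y_i\to0$ provided $L$ is a large enough structural constant. In every case $y(L,1)\le\inf_iy_i\le\delta'$, which is the first estimate. The second one is \eqref{dg} with $k=L$ and $d=\varrho=1$.
\end{proof}

The following compactness property is known, see \cite{BM} for equations and \cite{DHM} for systems. We prove it in the form that we use.

\begin{lemma}\label{stab}
Let $u_j\in W^{1,p}_0(\Om)$ be such that $f_j=-\dv A(x,Du_j)$ is bounded in $\Mb(\Om)$. Then there is $u$, with $T_k(u)\in W^{1,p}_0(\Om)$ for all $k$, such that along a subsequence $u_j\to u$ and $Du_j\to Du$ a.e., while $|u_j|^s\to|u|^s$ and $A(x,Du_j)\to A(x,Du)$ in $L^1(\Om)$.
\end{lemma}

\begin{proof}
Lemma \ref{energy} with $h_{0,1}$ and $\eta=1$ on $\Om$ shows that $\int|Du_j|^p(1+|u_j|)^{-a}$ is bounded. Equivalently,
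\begin{equation}\label{bg}
|Du_j|^{p-1}(1+|u_j|)^{-s/p}\quad\text{is bounded in }L^{p'}(\Om).
\end{equation}
By Sobolev's inequality $\int|u_j|^{(p-a)\chi}$ is bounded. By \eqref{as} and H\"older's inequality, $|u_j|^s$ and $|Du_j|^{p-1}$ are then bounded in some $L^t$ with $t>1$. Also $T_k(u_j)$ is bounded in $W^{1,p}_0$ for each $k$. So we may assume that $u_j\to u$ a.e.\ and $T_k(u_j)\rightharpoonup T_k(u)$ in $W^{1,p}_0$. By Vitali's theorem it remains to prove the convergence of the gradients.

Fix $k$ and $0<\delta<1$, and put $\phi=T_k(u)$, $P_j=\{|u_j-\phi|\le\delta\}$. Testing with $T_\delta(u_j-\phi)$ and using \eqref{sign} outside $P_j$, we get
$$\int_{P_j}A(x,Du_j):D(u_j-\phi)\le\delta|f_j|(\Om)+\Lambda\int_{\Om\setminus P_j}\frac{\delta}{|u_j-\phi|}|Du_j|^{p-1}|D\phi|.$$
By \eqref{bg} the last integral is at most a constant times $\|\theta_jD\phi\|_{L^p}$, where
$$\theta_j=\frac{\delta(1+|u_j|)}{|u_j-\phi|}\one_{\Om\setminus P_j}\le k+2,\qquad \lim_{\delta\to0}\limsup_{j\to\infty}\theta_j=0\ \text{ a.e.}$$
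On $P_j$ we have $Du_j=DT_{k+1}(u_j)$, and the weak limit of $DT_{k+1}(u_j)$ equals $D\phi$ on $\{|u|\le k\}$. Moreover $\one_{P_j}$ tends a.e.\ to $1$ on $\{|u|\le k\}$ and to $0$ on $\{|u|>k+\delta\}$. Hence
$$\limsup_{j}\Big|\int_{P_j}A(x,D\phi):D(u_j-\phi)\Big|\le C_k\|D\phi\|^{p-1}_{L^p(\{k<|u|\le k+\delta\})},$$
which also tends to $0$ with $\delta$. It follows that the nonnegative functions $(A(x,Du_j)-A(x,Du)):(Du_j-Du)$ tend to $0$ in measure on each set $\{|u|\le k\}$. By \eqref{A1}, $Du_j\to Du$ a.e.\ along a subsequence.
\end{proof}

\subsection{A substitute for the comparison principle}

For nonnegative $\sigma,\omega\in L^1(\R^N)$ and $\delta,R>0$ we introduce the closed set
$$S_{\delta,R}(\sigma,\omega)=\{x\in\R^N:\ \omega(B_r(x))\le\delta\,\sigma(B_r(x))\text{ for all }r\le R\}.$$
Every other point is the centre of a ball $B$ of radius at most $R$ with $\sigma(B)<\delta^{-1}\omega(B)$. By the Besicovitch covering theorem, for every compact set $F$,
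\begin{equation}\label{besi}
\sigma\big(F\setminus S_{\delta,R}(\sigma,\omega)\big)\le c\,\delta^{-1}\omega(F+B_R).
\end{equation}

We now estimate $u$ on $S_{\delta,R}$. The level set scheme is that of \cite{MW,CP,Mi}. The difference is that only balls centred in $S_{\delta,R}$ are used, which removes the maximal function of $\omega$ from the estimate.

\begin{proposition}\label{goodl}
Let $u\in W^{1,p}_0(\Om)$ satisfy $\mathcal E(\sigma,\nu+\omega,0)$ in $\R^N$, with nonnegative $\sigma,\nu,\omega\in L^1(\R^N)$. For $t>0$ let $V_t$ be the union of the balls $B_r(x)$ such that $x\in S_{\delta,R}(\sigma,\omega)$ and $\av u_{x,r}>t$. There are structural constants $L_1>1$ and $\delta_0>0$ such that, if $\delta\le\delta_0$ and $\delta t^{p-1}\ge R^{p-N}\omega(\R^N)$,
\begin{equation}\label{gl}
|V_{L_1t}|_\beta\le c\,\delta^{1-\frac\beta N}|V_t|_\beta+c\,\big|\{\Mp[\nu]>2^{p-N}\delta t^{p-1}\}\big|_\beta .
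\end{equation}
\end{proposition}

\begin{proof}
For each centre $x$ which occurs in $V_t$ let $r_x=\sup\{r:\av u_{x,r}>t\}$. These radii are bounded, and $V_t=\bigcup B_{r_x}(x)$. By Vitali's lemma there are disjoint balls $B_i=B_{r_i}(x_i)$ of this family such that each ball of the family lies in some $5B_i$. Note that $\av u_{x_i,r}\le t$ for all $r\ge r_i$. Put $L_1=(L^s+1)^{1/s}$, and let $V^i$ be the union of the balls $B_r(x)\subset5B_i$ with $\av u_{x,r}>L_1t$. Then $V_{L_1t}\subset\bigcup_iV^i$.

\smallskip\noindent{\it Case 1: $[\nu]_{x_i,r}>\delta t^{p-1}$ for some $r\ge r_i$.} Then $\Mp[\nu]>2^{p-N}\delta t^{p-1}$ on $B_i$. Since $|V^i|_\beta\le c|B_i|_\beta$, these indices contribute the last term of \eqref{gl}.

\smallskip\noindent{\it Case 2: $[\nu]_{x_i,r}\le\delta t^{p-1}$ for all $r\ge r_i$.} Let $\Sigma=\sup_{r\ge r_i}[\sigma]_{x_i,r}$, which is finite. For $r\ge r_i$ the quantity $[\omega]_{x_i,r}$ is at most $\delta\Sigma$ if $r\le R$, and at most $\delta t^{p-1}$ if $r>R$. Thus
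$$[\nu+\omega]_{x_i,r}\le\delta(\Sigma+2t^{p-1})\qquad\forall r\ge r_i.$$
Now \eqref{mass} gives $\Sigma\le c\delta\Sigma+ct^{p-1}$. If $\delta_0$ is small we obtain $\Sigma\le ct^{p-1}$, and so $[\nu+\omega]_{x_i,10r_i}\le c\delta t^{p-1}$. By Lemma \ref{tail} with $\ell=t$, the function $f=|u|^s\one_{5B_i\cap\{|u|>Lt\}}$ has integral at most $c\delta t^s|B_i|$. Since $\HL f>t^s$ on $V^i$, we have $|V^i|\le c\delta|B_i|$. By \eqref{weight}, $|V^i|_\beta\le c\delta^{1-\beta/N}|B_i|_\beta$, and summation over $i$ gives \eqref{gl}.
\end{proof}

\subsection{Pointwise estimates for the $p$-Laplace system}

In this subsection $g$ is as in Theorem \ref{wolff}, $s$ depends only on $N,p$, and the constants depend only on $N,m,p,\Lambda$. The first lemma is Uhlenbeck's computation \cite{Uh}, to which a monotone absorption adds a term of the right sign.

\begin{lemma}\label{lip}
Let $b:\R^m\to\R^m$ be smooth and monotone, and let $v\in W^{1,p}\cap L^\infty(B_2)$ solve $-\Delta_pv+b(v)=0$. Then $\sup_{B_1}|Dv|^p\le c\int_{B_2}|Dv|^p$, with $c$ independent of $b$.
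\end{lemma}

\begin{proof}
For every $p>1$, a $W^{1,p}$ map with bounded $p$-Laplacian is of class $C^1$, see \cite{KM1}. In the open set $\{Dv\ne0\}$ the system is nondegenerate, so $v$ is smooth there. Differentiate it with respect to $x_k$, multiply by $\partial_kv$ and sum over $k$. This gives
$$\tfrac1p\dv\big(\mathcal B\,\nabla|Dv|^p\big)=\sum_k\partial_k(|Dv|^{p-2}Dv):\partial_kDv+\sum_k\partial_k(b(v))\cdot\partial_kv\ge0,$$
where $\mathcal B=I+(p-2)|Dv|^{-2}Dv^TDv$ has its eigenvalues between $1$ and $p-1$. Put $\mathcal B=I$ where $Dv=0$. For each $t>0$ the function $(|Dv|^p-t)^+$ is then a locally Lipschitz subsolution in $B_2$. We apply the local maximum principle \cite[Theorem 4.1]{HLin} and let $t\to0$.
\end{proof}

Let now $u\in W^{1,p}\cap L^\infty(\Om)$ solve
\begin{equation}\label{pl}
-\Delta_pu+g(u)=f,\qquad |f|\le\lambda\in L^1(\R^N).
\end{equation}
Set $\sigma=|g(u)|$ and, for $\overline B_r(x)\subset\Om$,
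$$E(r)=\min_{z\in\R^m}\av{u-z}_{x,r},\qquad P(r)=[\lambda]_{x,r}^{\frac1{p-1}}.$$
As in \cite{KM2}, the potential estimate will follow from the decay of the excess $E$. Here the absorption is not small, and it has to be kept in the comparison problem.

\begin{lemma}\label{decay}
There exists $\theta\in(0,\frac1{16})$, depending only on $N,m,p,\Lambda$, such that
\begin{equation}\label{dec}
[\sigma]_{x,r/2}\le c\,(E(r)+P(r))^{p-1},\qquad E(\theta r)\le\tfrac12E(r)+cP(r).
\end{equation}
\end{lemma}

\begin{proof}
Dilations of $x$ and $u$ replace $g$ by $c'g(c''\cdot)$ with $c',c''>0$, which has the same properties. So we may assume $x=0$, $r=16$ and $E(16),P(16)\le1$.

\step1 {\it The mass of the absorption.} Let $z_1$ realize $E(16)$ and let $\zeta$ be a cut-off function between $B_8$ and $B_{16}$. Put $X=\int\zeta^p|Du|^p(1+|u-z_1|)^{-a}$ and $Y=\int|Du|^{p-1}|\nabla\zeta^p|$. Since $u$ satisfies $\mathcal E(\sigma,\lambda,0)$, \eqref{kato} gives $\int\zeta^p\sigma\le c(Y+1)$. Since $u-z_1$ satisfies $\mathcal E(0,\lambda+\sigma,0)$, it follows that $X\le c(Y+1)$. Finally $Y\le\ep X+c_\ep$ by \eqref{young}. Therefore
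\begin{equation}\label{s1}
\int_{B_8}\big(|g(u)|+|Du|^p(1+|u-z_1|)^{-a}\big)\le c,
\end{equation}
which proves the first inequality.

We always have $E(\theta r)\le\theta^{-N/s}E(r)$. For the second inequality it is thus enough to find $\theta$ and $\delta\in(0,1)$ such that $E(16)=1$ and $[\lambda]_{0,16}\le\delta$ imply $E(16\theta)\le\frac12$. The constants below do not depend on $\theta$ or $\delta$.

\step2 {\it Recentring.} By \eqref{s1} and Chebyshev's inequality, $u$ takes in $B_8$ a value $z_0$ with $|z_0-z_1|+|g(z_0)|\le c$. Put $w=u-z_0$ and $g_0(z)=g(z_0+z)-g(z_0)$. Then $g_0(z)\cdot z\ge0$ and $-\Delta_pw+g_0(w)=f-g(z_0)$, so that $w$ satisfies $\mathcal E(0,\lambda,|g(z_0)|)$. Lemma \ref{tail}, with $r=4$ and $\ell$ a large constant, gives a structural constant $k\ge1$ such that
\begin{equation}\label{s2}
\int_{B_2\cap\{|w|>k\}}|w|^s+\int_{B_2\cap\{2k<|w|<3k\}}|Dw|^p\le c\delta.
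\end{equation}
Let $\phi=T_{3k}(w)$. By \eqref{s1} and $a<p$ we have $\int_{B_2}(|D\phi|^p+|g_0(w)|)\le c$.

\step3 {\it The comparison map.} Let $b$ be a mollification of the monotone map
$$z\mapsto g(z_0+z)+(1+|g(z_0)|)(z-T_{3k}(z))$$
which differs from it by at most $\delta$ for $|z|\le3k+1$. Then $b$ is smooth and monotone, $|b-g_0|\le c$ for $|z|\le3k+1$, and $b(z)\cdot z\ge0$ for $|z|=3k+1$. By Lemma \ref{dirichlet} there is $v\in\phi+W^{1,p}_0(B_2)$ with $-\Delta_pv+b(v)=0$ and $|v|\le3k+1$.

Write $\phi=tw$ with $0<t(x)\le1$. By monotonicity,
$$g_0(v)\cdot(v-\phi)=t\,g_0(v)\cdot(v-w)+(1-t)g_0(v)\cdot v\ge t\,g_0(w)\cdot(v-w)\ge-|g_0(w)|(|v|+|\phi|).$$
Testing with $v-\phi$ therefore gives $\int_{B_2}|Dv|^p\le c$. By Lemma \ref{lip}, $|Dv|\le c$ in $B_1$.

\step4 {\it The comparison estimate.} Let $\xi=\min\{1,(3-|w|/k)^+\}$. We test the difference of the systems for $w$ and $v$ with $\xi(w-v)=\xi(\phi-v)$, which belongs to $W^{1,p}_0(B_2)$ and is bounded by $6k+1$. Where $\xi\neq0$ we have $|g(u)-b(w)|\le\delta$, hence $(g(u)-b(v))\cdot(w-v)\ge-c\delta$. By \eqref{s2} and H\"older's inequality,
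\begin{multline*}
\int_{B_2}\xi\,\big(|Dw|^{p-2}Dw-|Dv|^{p-2}Dv\big):(Dw-Dv)\\
\le c\delta+c\int_{B_2\cap\{2k<|w|<3k\}}(|Dw|^{p-1}+|Dv|^{p-1})|Dw|\le c\delta^{1/p}.
\end{multline*}
On $\{|w|\le2k\}$ the first integrand is at least $c^{-1}(|D\phi|+|Dv|)^{p-2}|D\phi-Dv|^2$. The rest of $B_2$ has measure at most $c\delta$, and $D\phi$, $Dv$ are bounded in $L^p(B_2)$. By H\"older's inequality, $\|D(\phi-v)\|_{L^1(B_2)}$ is bounded by $c$ times a positive power of $\delta$. By Poincar\'e's inequality, the bound $|\phi-v|\le c$ and \eqref{s2}, we conclude that $\int_{B_2}|w-v|^s\le c\delta^{\ep}$ for some $\ep=\ep(N,p)>0$. Consequently
$$E(16\theta)\le\av{w-v(0)}_{0,16\theta}\le c\theta+c\,\theta^{-N/s}\delta^{\ep/s}.$$
We choose first $\theta$ and then $\delta$ so that each term is at most $\frac14$.
\end{proof}

\begin{proposition}\label{point}
There is $\delta_1=\delta_1(N,m,p,\Lambda)>0$ with the following property. Let $u$ solve \eqref{pl} with $\lambda=\nu+\omega$, where $\nu,\omega\ge0$. If $\overline B_R(x)\subset\Om$ and $x\in S_{\delta_1,R}(\sigma,\omega)$ is a Lebesgue point of $u$, then
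\begin{equation}\label{pw}
|u(x)|\le c\Big(\W^R[\nu](x)+\av u_{x,R}+[\lambda]_{x,R}^{\frac1{p-1}}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Put $r_i=\theta^iR$, $E_i=E(r_i)$ and $P_i=P(r_i)$. We have $[\omega]_{x,r_{i+1}}\le\delta_1[\sigma]_{x,r_{i+1}}\le c\delta_1[\sigma]_{x,r_i/2}$. So \eqref{dec} gives
$$E_{i+1}\le\tfrac12E_i+cP_i,\qquad P_{i+1}\le c[\nu]_{x,r_{i+1}}^{\frac1{p-1}}+c\,\delta_1^{\frac1{p-1}}(E_i+P_i).$$
The partial sums $\mathsf E=\sum_0^nE_i$ and $\mathsf P=\sum_0^nP_i$ therefore satisfy
$$\mathsf E\le2E_0+c\mathsf P,\qquad \mathsf P\le P_0+c\W^R[\nu](x)+c\,\delta_1^{\frac1{p-1}}(\mathsf E+\mathsf P).$$
For small $\delta_1$ this shows that $\sum_iE_i$ is bounded by the right-hand side of \eqref{pw}. If $z_i$ realizes $E_i$, then $|z_0|\le c\av u_{x,R}$, $|z_{i+1}-z_i|\le c(E_i+E_{i+1})$ and $z_i\to u(x)$. The result follows.
\end{proof}

\section{Systems with absorption terms}

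\subsection{The general case}

We first describe the approximation, which is common to all the proofs. Assume \eqref{A1}--\eqref{G}, and that $\sup_{|z|\le t}|g(\cdot,z)|\in L^1(\Om)$ for each $t$. Let $u_j\in W^{1,p}_0(\Om)$ solve
\begin{equation}\label{app}
-\dv A(x,Du_j)+g_j=\rho_j*\mu,\qquad g_j=T_{n_j}(g(\cdot,u_j))\in L^1(\Om),
\end{equation}
where $n_j\to\infty$. The value $n_j=\infty$ is allowed and means no truncation. For finite $n_j$, solutions exist by \cite{LL}. They are bounded in $W^{1,p}_0$ independently of $n_j$ and satisfy $\mathcal E(0,0,\|\rho_j*\mu\|_\infty)$ in $\R^N$. By Lemma \ref{tail} they are bounded in $L^\infty$ independently of $n_j$. So if $g$ is bounded on bounded sets, the truncation is inactive when $n_j$ is large enough.

Put $\sigma_j=|g_j|$. By Lemma \ref{energy}, $u_j$ satisfies $\mathcal E(\sigma_j,\rho_j*|\mu|,0)$ in $\R^N$, and $\int\sigma_j\le\Lambda^2|\mu|(\Om)$ by \eqref{kato}. Along a subsequence, $u_j\to u$ as in Lemma \ref{stab}, $g_j\to g(\cdot,u)\in L^1(\Om)$ a.e., and $g_j-g(\cdot,u)$ converges weakly in $\Om$ to a bounded vector measure $\vartheta$. Thus
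\begin{equation}\label{defect}
u\text{ is a solution of \eqref{P} with datum }\mu-\vartheta.
\end{equation}
For a compact set $F\subset\Om$ let
$$\Theta(F)=\lim_{t\to\infty}\limsup_{j\to\infty}\int_{F\cap\{|u_j|>t\}}\sigma_j .$$
We have $|\{|u_j|>t\}|\to0$ as $t\to\infty$, uniformly in $j$. Dominated convergence on $\{|u_j|\le t\}$ then gives $\limsup_j\int_F|g_j-g(\cdot,u)|\le\Theta(F)$. Hence, for every open set $O\subset\Om$,
\begin{equation}\label{theta}
|\vartheta|(O)\le\sup\{\Theta(F):\ F\subset O\text{ compact}\}.
\end{equation}

\begin{theorem}\label{general}
Assume \eqref{A1}--\eqref{G}, $0\le\beta<N$, \eqref{gamma} and
$$\Lambda^{-1}\gamma(|z|)\le|x|^\beta|g(x,z)|\le\Lambda\gamma(|z|).$$
Then a bounded vector measure $\mu$ is good if and only if $|\mu|$ is diffuse. For an arbitrary $\mu$, every limit $u$ of the approximation \eqref{app} is a solution with datum $\mu^*$.
\end{theorem}

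\begin{proof}
{\it Step 1. The condition is necessary.} Let $u$ be any solution with datum $\mu$, and let $\{u_j\}$ be as in Definition \ref{def}. Put $f_j=-\dv A(x,Du_j)$ and $f=\mu-g(\cdot,u)$. Along a subsequence the conclusions of Lemma \ref{stab} hold and $|f_j|$ converges weakly in $\R^N$ to a bounded measure $\lambda$. Then $f_j\to f$ in $\mathcal D'(\Om)$ and $|f|\le\lambda$.

Let $\zeta_{x,r}(y)=\min\{1,(2-|y-x|/r)^+\}$. Each $u_j$ satisfies $\mathcal E(0,|f_j|,0)$ in $\R^N$. We test its system with $\zeta_{x,r}$, apply \eqref{flux} in $B_{2r}(x)$ and let $j\to\infty$. For every $\ep>0$ we get
\begin{equation}\label{n1}
r^{p-N}\Big|\int\zeta_{x,r}\,df\Big|\le\ep[\lambda]_{x,5r}+c_\ep\av u_{x,4r}^{p-1}\qquad\text{if }\overline B_{2r}(x)\subset\Om.
\end{equation}
Let $E_n$ be the Borel set of the points $x\in\Om$ such that $\dist(x,\partial\Om)>2/n$ and
$$\lambda(B_r(x))\le n\Big|\int\zeta_{x,r}\,df\Big|\qquad\forall r\le1/n.$$
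By the Besicovitch differentiation theorem, for $|f|$-a.e.\ $x$ the vector $f(B_t(x))/\lambda(B_t(x))$ has a nonzero limit as $t\to0$. Since $\int\zeta_{x,r}\,df=r^{-1}\int_r^{2r}f(B_t(x))\,dt$, the increasing union of the $E_n$ carries $|f|$.

Let $x\in E_n$, $r>0$ and $\Sigma=\sup_{t\ge r}[\lambda]_{x,t}<\infty$. We use \eqref{n1} with $\ep=1/(2n)$ for the radii $t\le1/n$, and the total mass for the others. This gives
$$\Sigma\le n^{N-p}\lambda(\R^N)+\tfrac12\Sigma+C_n\sup_{t\ge r}\av u_{x,t}^{p-1}.$$
If a ball $B_{r/2}(y)$ contains such a point $x$, it lies in $B_r(x)$, and $y\in B_t(x)$ for all $t\ge r$. Therefore
$$\big(\Mp[\one_{E_n}|f|]\big)^{\frac1{p-1}}\le C_n'\big(1+(\HL|u|^s)^{1/s}\big)\qquad\text{in }\R^N.$$
Since $g(\cdot,u)\in L^1(\Om)$, \eqref{modular} shows that $\one_{E_n}|f|$ is admissible. So $|f|$ is diffuse, and so is $|\mu|\le|f|+|g(\cdot,u)|$.

\step2 {\it The loss of mass.} Let now $\mu$ be arbitrary and let $u_j$ be given by \eqref{app}. Let $\nu\le|\mu|$ be admissible and $\omega=|\mu|-\nu$. We claim that
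\begin{equation}\label{loss}
\Theta(F)\le c\,\omega(F)\qquad\text{for every compact }F\subset\Om.
\end{equation}
Fix a structural $\delta\le\delta_0$ for which the factor $c\delta^{1-\beta/N}$ in \eqref{gl} is at most $\frac12L_1^{-q_1}$. Given $R>0$, choose $t_0\ge1$ with $\delta t_0^{p-1}\ge R^{p-N}|\mu|(\Om)$, and put $t_i=L_1^it_0$. We apply Proposition \ref{goodl} to $u_j$, $\sigma_j$, $\rho_j*\nu$ and $\rho_j*\omega$. Denote by $S_j$ and $V_t^j$ the corresponding sets, and let $b_i=\gamma(t_i)\sup_j|V^j_{t_i}|_\beta$. Since $\int|u_j|^s$ is bounded, the sets $V^j_{t_0}$ lie in a fixed ball, so $b_0<\infty$. By \eqref{gl}, \eqref{moll} and \eqref{gamma},
$$b_{i+1}\le\tfrac12b_i+c\,\gamma(t_i)\,\big|\{c\,\Mp[\nu]>t_i^{p-1}\}\big|_\beta .$$
The level sets on the right are bounded, $\gamma(t_i)$ grows geometrically and $\nu$ is admissible. Hence the last terms are summable, and $\sum_ib_i<\infty$.

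By Lebesgue's theorem, $S_j\cap\{|u_j|>t\}\subset V^j_t$ up to a null set. Consequently
$$\int_{S_j\cap\{|u_j|>t_n\}}\sigma_j\le\Lambda\sum_{i\ge n}\gamma(t_{i+1})|V^j_{t_i}|_\beta\le c\sum_{i\ge n}b_i,$$
which tends to $0$ as $n\to\infty$, uniformly in $j$. On the other hand \eqref{besi} gives $\sigma_j(F\setminus S_j)\le c\,\omega(F+B_{2R})$ for $j\ge1/R$. Thus $\Theta(F)\le c\,\omega(F+B_{2R})$, and \eqref{loss} follows as $R\to0$.

\step3 {\it Identification of the limit.} Let $Z$ be as in Lemma \ref{split}, and let $\nu$ increase to $|\mu^*|$ in \eqref{loss}. By \eqref{theta} we obtain $|\vartheta|\le c\one_Z|\mu|$. In particular $\mu-\vartheta=\mu$ outside $Z$. By \eqref{defect} and Step 1, the measure $\one_Z|\mu-\vartheta|$ is diffuse. It is at most $(1+c)\one_Z|\mu|$, so it vanishes. Hence $\mu-\vartheta=\mu^*$. If $|\mu|$ is diffuse, then $\mu^*=\mu$ and $\mu$ is good.
\end{proof}

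\subsection{Proofs of Theorem \ref{power} and Theorem \ref{wolff}}

\begin{proof}[Proof of Theorem \ref{power}]
Assertions 1 and 2 follow from Theorem \ref{general} and \eqref{equiv}. We prove assertion 3.

\step1 {\it Cut-off functions.} Assume $C_{p,\tau}(K)=0$ and let $u$ be a solution in $\Om\setminus K$. It satisfies $\mathcal E(\sigma,0,0)$ there, with $\sigma=|g(\cdot,u)|$. Fix $\xi\in C^\infty_c(\Om)$ with $0\le\xi\le1$ and $\xi=1$ near $K$. Let $c_Q$ and $H$ be given by Lemma \ref{cubes}, and choose $\zeta_Q$ with $\one_Q\le\zeta_Q\le\one_{3Q}$ and $|\nabla\zeta_Q|\le c/r_Q$. By compactness, for each $n$ there is a finite family $\mathcal F_n$ of cubes, which meet $K$ and have side at most $1/n$, such that
$$\psi_n=\frac1n\sum_{Q\in\mathcal F_n}r_Q^pc_Q\zeta_Q^p>1\qquad\text{on }K.$$
We take $n$ so large that $\xi=1$ on all the cubes $3Q$, $Q\in\mathcal F_n$. Note that $\psi_n\to0$ pointwise outside $K$. Put $\eta=\xi(1-\psi_n)^+$, $d=pq/(q-s)$ and
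$$I_n=\int|u|^q\eta^d,\qquad J_n=\int|Du|^{p-1}\eta^{d-1}|\nabla\psi_n|.$$
Both are finite, because $\eta$ has compact support in $\Om\setminus K$. By \eqref{kato}, and by \eqref{E} with $h_{0,1}$,
\begin{equation}\label{r1}
I_n+\int\eta^d|Du|^p(1+|u|)^{-a}\le cJ_n+c\int|Du|^{p-1}|\nabla\xi|.
\end{equation}

\step2 {\it We claim that $J_n\le cn^{-1}\|H\|_{L^\tau}I_n^{(p-1)/q}$.} For $Q\in\mathcal F_n$ let $\ell_Q^s$ be the mean of $|u|^s\eta^{d-p}$ over $3Q$. For $\ell>\ell_Q$ set
$$X=\int\frac{\zeta_Q^p\eta^d|Du|^p}{\ell(1+|u|/\ell)^a},\qquad Y_Q=\int|Du|^{p-1}\eta^{d-1}|\nabla\zeta_Q^p|,\qquad Z_Q=\int\zeta_Q^p|Du|^{p-1}\eta^{d-1}|\nabla\psi_n|.$$
Inequality \eqref{E} with $h_{0,\ell}$ and the cut-off function $\zeta_Q^p\eta^d$ gives $X\le c(Y_Q+Z_Q)$. Inequality \eqref{young}, applied to $\zeta_Q\eta^{d/p}|Du|$ and $\eta^{d/p-1}|\nabla\zeta_Q|$, gives $Y_Q\le\ep X+c_\ep r_Q^{N-p}\ell^{p-1}$. Choosing $\ep$ small and letting $\ell\to\ell_Q$, we find
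$$Y_Q\le\tfrac12Z_Q+c\,r_Q^{N-p}\ell_Q^{p-1}.$$
We multiply by $r_Q^pc_Q/n$ and sum over $\mathcal F_n$. The left-hand side is then at least $J_n$. The sum of the terms in $Z_Q$ is at most $\frac12J_n$, because $\psi_n<1$ where $\eta>0$. Also $\ell_Q^s\le c\,\HL(|u|^s\eta^{d-p})$ on $Q$. Hence
$$J_n\le\frac cn\int H\,\big(\HL(|u|^s\eta^{d-p})\big)^{\frac{p-1}s}.$$
The claim follows from H\"older's inequality and the maximal theorem in $L^{q/s}$, since $(d-p)q/s=d$.

\step3 {\it Removability.} By \eqref{r1} and Step 2, $I_n$ is bounded and $J_n\to0$. By Fatou's lemma, $|u|^q$ and $|Du|^p(1+|u|)^{-a}$ belong to $L^1_{loc}(\Om)$, and so does $|Du|^{p-1}$ by \eqref{young}. Since $\mathcal H^{N-1}(K)=0$, it follows that $T_k(u)\in W^{1,p}_{loc}(\Om)$ for all $k$.

Now multiply any test function in $\Om$ by $((1-\psi_n)^+)^d$. Both in \eqref{E} and in the weak form of the system, this produces an error of order $J_n$. Letting $n\to\infty$, we see that the system and $\mathcal E(\sigma,0,0)$ hold in $\Om$. By Lemma \ref{tail}, $u$ is locally bounded in $\Om$, and so $u\in W^{1,p}_{loc}(\Om)$.

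\step4 {\it The converse.} Let $C_{p,\tau}(K)>0$ and let $e\in\R^m$ be a unit vector. Assume first $|K|=0$. Take an admissible $\nu\ne0$ carried by $K$, and let $u$ be the solution with datum $\nu e$ obtained from \eqref{app}. By Lemma \ref{tail}, on each compact subset of $\Om\setminus K$ the $u_j$ are uniformly bounded for large $j$. So $u$ is a locally bounded weak solution of the homogeneous system in $\Om\setminus K$. Any extension equals $u$ a.e., and thus has the datum $\nu e\ne0$.

If $|K|>0$, Lemma \ref{dirichlet} gives a solution $u\in\xi e+W^{1,p}_0(\Om\setminus K)$ with $|u|\le1$, where $\xi$ is as in Step 1. Continued by $e$ on $K$, it belongs to $W_0^{1,p}(\Om)$. A locally bounded solution in $\Om$ which extends $u|_{\Om\setminus K}$ would also belong to $W^{1,p}_0(\Om)$, and testing with itself shows that it would vanish. This would give $\one_Ke\in W^{1,p}(\R^N)$, which is absurd.
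\end{proof}

\begin{proof}[Proof of Theorem \ref{wolff}]
{\bf 1}- Let $u_j$ be bounded solutions of \eqref{app} without truncation, and let $u$ be their limit. We first apply Proposition \ref{point} with $\nu=\rho_j*|\mu|$ and $\omega=0$, so that $S_{\delta_1,R}=\R^N$. For $j\ge2/R$ we have \eqref{moll} and $[\rho_j*|\mu|]_{x,R}\le c[|\mu|]_{x,3R/2}$. So the first and last terms in \eqref{pw} are at most $c\W^{2R}[|\mu|](x)$. Letting $j\to\infty$ we get \eqref{West}.

It remains to prove that $\vartheta=0$. Let $F\subset\Om$ be compact and $R<\dist(F,\partial\Om)$. Fix $n$, and put $\omega=|\mu|-\nu_n$ and $S_j=S_{\delta_1,R}(\sigma_j,\rho_j*\omega)$. If the structural constant $c_0$ is large enough, Proposition \ref{point} and \eqref{moll} give, for $j\ge2/R$,
$$|u_j|\le\tfrac12c_0\W^{2R}[\nu_n]+C\qquad\text{a.e. in }F\cap S_j,$$
with $C$ independent of $j$. On $F\cap S_j\cap\{|u_j|>2C\}$ we thus have $\sigma_j\le\bar g(c_0\W^{2R}[\nu_n])$, and this function is integrable on $F$. So $S_j$ does not contribute to $\Theta(F)$, and \eqref{besi} yields $\Theta(F)\le c\,(|\mu|-\nu_n)(\Om)$. Letting $n\to\infty$ we obtain $\vartheta=0$ from \eqref{theta}.

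\smallskip\noindent{\bf 2}- Write $\mathbf W=\W^{2\diam\Om}$. By \cite[Theorem 2.4]{BNV} there is $c_1=c_1(N,p,\alpha)>0$ such that \eqref{morrey} implies
$$\exp\big(c_1M^{-\frac\alpha{p-1}}\mathbf W[\nu]^\alpha\big)\in L^1(\Om).$$
The measures $\nu_n=\inf\{|\mu|,\min\{f,n\}+\nu\}$ increase to $|\mu|$, and $\mathbf W[\nu_n]\le C_n+c\,\mathbf W[\nu]$. Hence $\bar g(c_0\mathbf W[\nu_n])\le C_n'\exp(c_2\mathbf W[\nu]^\alpha)$, with $c_2=c_2(N,m,p,\Lambda,\alpha)$. This is integrable if $c_1M^{-\alpha/(p-1)}\ge c_2$, and assertion 1 applies.
\end{proof}

\noindent{\it Remark.} Theorem \ref{power} is false without \eqref{A2}, even for linear operators, as the coefficients of De Giorgi \cite{DG} show. Let $p=2$, $m=N\ge3$ and $\frac N{N-2}\le q<\frac{N+2}{N-2}$, so that $C_{2,\tau}(\{0\})=0$. With $e=x/|x|$ and $t>0$ put
$$A(x,F)=F+t\,(B:F)B,\qquad B=e\otimes e+\frac{N-2}{2(N-1)}(I-e\otimes e).$$
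This operator satisfies \eqref{A1}. For $k=2/(q-1)$ and $v=|x|^{-k}e$, a direct computation in $\R^N\setminus\{0\}$ gives
$$\dv A(x,Dv)=\Big(t\big(\tfrac{N-2}2-k\big)^2-k(N-2-k)-(N-1)\Big)|v|^{q-1}v.$$
Since $\frac{N-2}2<k\le N-2$, we can choose $t>0$ so that the bracket equals $1$. Then $v$ solves $-\dv A(x,Dv)+|v|^{q-1}v=0$ outside the origin, and near the origin it is neither bounded nor in $W^{1,2}$.

\end{document}
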